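\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bW}{\mathbf{W}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}
\newenvironment{Hypothesis}[1]
 {\begin{trivlist}\item[]\textbf{Hypothesis #1} \itshape}{\end{trivlist}}

\title{A short construction of pulses in nonlocally coupled excitable media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
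\maketitle

\begin{abstract}
Faye and Scheel showed that the FitzHugh--Nagumo system with infinite-range convolution coupling has fast traveling pulses. We give a short proof, in which the width of the pulse is prescribed and the small parameter is an unknown. The linearization at one explicit approximate pulse is then uniformly invertible in the supremum norm. Slow manifolds and exponential weights are not needed, and a finite first moment of the kernel suffices. We also spell out a transversality condition that both proofs use, and show that it is automatic for nonnegative kernels.
\end{abstract}

\section{Introduction}

In an excitable medium, a large enough stimulus can set off a wave which switches the medium on, keeps it excited for a long time, and then lets it return to rest. When sites interact over arbitrary distances, a standard model is the nonlocal FitzHugh--Nagumo system
\begin{equation}\label{eq:nl}
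\partial_t u=-u+\K*u+f(u)-v,\qquad \partial_t v=\epsilon(u-\gamma v),\qquad x\in\R,
\end{equation}
with $f$ bistable and $0<\epsilon\ll1$. A pulse of speed $c>0$ is a nonzero solution that depends only on $\xi=x-ct$ and vanishes at $\xi=\pm\infty$. Its profile solves
\begin{equation}\label{eq:TP}
cu'-u+\K*u+f(u)-v=0,\qquad cv'+\epsilon(u-\gamma v)=0 .
\end{equation}
The fast pulse has two sharp layers, a front and a back, at a distance of order $1/\epsilon$. Elsewhere it follows the curve $v=f(u)$.

For diffusive coupling the profile equation is an ODE, and the pulse is found by phase space methods \cite{Ca,Ha,JKL}. Hupkes and Sandstede \cite{HS} extended such methods to nearest-neighbor lattices. Equation \eqref{eq:TP}, however, has unbounded advances and delays and does not define a flow. In the related setting of neural fields, Pinto and Ermentrout \cite{PE} gave a formal construction, and Faye \cite{Fa} treated a kernel that permits a reduction to an ODE.

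The existence theorem for general kernels is due to Faye and Scheel \cite{FS}. They construct slow manifolds for a modified equation and glue these to the front and the back. The correction is split into five pairs of exponentially localized functions, which are found together with five parameters by means of the Fredholm theory of \cite{FS2}. We know of no other proof in this generality. Later work has provided exponential dichotomies for infinite-range equations \cite{SH2}, stable lattice pulses near the continuum limit \cite{SH1}, and fast pulses in neural fields with a Heaviside nonlinearity \cite{Dy}.

Our proof starts from a simple observation. At fixed $\epsilon$, the linearization of \eqref{eq:TP} is nearly singular even modulo translations, because the back can be moved relative to the front at almost no cost. We therefore pin both layers, at a large distance $T$, and solve for $\tau=\epsilon T/c$ along with $c$ and the profile. The speed $c$ controls the front, and $\tau$ controls the value of $v$ at the back. The resulting problem is uniformly well conditioned, so an approximate pulse with error $o(1)$ is good enough. One linear statement, Proposition~\ref{prop:key}, gives both this fact and the monotone dependence of $\epsilon$ on $T$.

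The individual tools are not new. Transition times serve as parameters in Lin's method \cite{Lin,HS}, and Dyson \cite{Dy} solves two explicit equations for the speed and the rescaled width. Proving uniform invertibility by contradiction, and then correcting a rough approximate solution, is a familiar scheme in singular perturbations \cite{HSa,Ma,RO}; see \cite{NR} for an account and \cite{BCC,SH1} for versions with infinite-range coupling. What we add is a formulation of \eqref{eq:TP} to which this scheme applies in one step. Apart from elementary functional analysis, the only result we quote is Wiener's lemma.

\paragraph{Outline.} Section~\ref{main} contains the hypotheses, their comparison with those of \cite{FS}, and the theorem. Section~\ref{limit} treats the linear equations that arise as $T\to\infty$. We set up the problem in Section~\ref{ansatz} and solve it in Section~\ref{proof}.

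\section{Existence of fast pulses --- main result}\label{main}

\subsection{Notation and hypotheses}

We write $C_0$ for the continuous real functions on $\R$ that vanish at infinity, $C^1_0$ for the functions $w$ with $w,w'\in C_0$, and $C^1_b$ for the $C^1$ functions with $w,w'$ bounded. These spaces carry supremum norms, and $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing.

\begin{Hypothesis}{(H1)}
The function $f\in C^\infty(\R)$ vanishes at $0$ and $1$, with negative slope at both points. For each $v$ in an interval $(v_{min},v_{max})\ni0$, the function $f-v$ has exactly three zeros, all simple. The constant $\gamma>0$ is such that $f(\gamma v)\neq v$ for $v\ne0$.
\end{Hypothesis}
Let $\varphi_q(v)$ and $\varphi_e(v)$ be the smallest and the largest zero of $f-v$. They are smooth, with $\varphi_q(0)=0$ and $\varphi_e(0)=1$. By continuity, $f'<0$ along both branches and
\begin{equation}\label{eq:signs}
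\varphi_q(v)<0<\gamma v<\varphi_e(v),\qquad 0<v<v_{max}.
\end{equation}

\begin{Hypothesis}{(H2)}
The kernel $\K$ is a signed measure with $\int(1+|y|)\,d|\K|(y)<\infty$. Its transform $\widehat\K(i\ell)=\int e^{-i\ell y}d\K(y)$ satisfies $\widehat\K(0)=1$ and $\operatorname{Re}\widehat\K(i\ell)\le1$ for $\ell\in\R$.
\end{Hypothesis}
This is weaker than (H2) in \cite{FS}, which asks for an exponential moment and for $\widehat\K(i\ell)<1$ when $\ell\neq0$. We abbreviate
\[
\D_cw=cw'-w+\K*w .
\]

\begin{Hypothesis}{(H3)}
There are $c_*>0$, $v_*\in(0,v_{max})$, a front $u_f$ and a back $u_b$ such that
\begin{align*}
\D_{c_*}u_f+f(u_f)&=0, & u_f(-\infty)&=1, & u_f(+\infty)&=0,\\
\D_{c_*}u_b+f(u_b)&=v_*, & u_b(-\infty)&=\varphi_q(v_*), & u_b(+\infty)&=\varphi_e(v_*).
\end{align*}
They are non-degenerate in the following sense, where $\cL_j=\D_{c_*}+f'(u_j)$ for $j=f,b$:
\begin{itemize}
\item[(a)] zero is an algebraically simple eigenvalue of $\cL_f$ and of $\cL_b$, acting in $L^2$ with domain $H^1$;
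\item[(b)] the equation $\cL_bw=1$ has no solution $w\in C^1_b$.
\end{itemize}
\end{Hypothesis}

\begin{rmk}\label{rmk:trans}
Let $c_b(v)$ be the speed of the back, continued to nearby values of $v$ as in \cite[\S4.1]{FS}. Condition (b) says exactly that $c_b'(v_*)\ne0$; see Section~\ref{s:trans}. The printed statement of (H3) in \cite{FS} lists only (a). The proof there also uses $c_b'(v_*)\neq0$, and attributes it, without a derivation, to the hypothesis on front and back. This occurs in Lemma~5.5(ii) of the arXiv version, where the operator to be inverted has a zero column if $c_b'(v_*)=0$. We therefore read (b) as part of that hypothesis. For nonnegative kernels we prove that it is redundant. For kernels that change sign we have not derived it from (a), and the case $c_b'(v_*)=0$ is covered neither by the proof in \cite{FS} nor by ours.
\end{rmk}

\begin{prop}\label{prop:pos}
If $\K$ is nonnegative on $\R\setminus\{0\}$, then (H3)(b) follows from the remaining hypotheses.
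\end{prop}

For existence and spectral properties of fronts with such kernels, see \cite{BFRW,Ch,BC}.

\subsection{Main result}

By \eqref{eq:signs}, the number $\tau_*=\int_0^{v_*}(\varphi_e(v)-\gamma v)^{-1}dv$ is finite and positive.

\begin{thm}\label{thm:existence}
Assume (H1)--(H3). There are $\epsilon_0>0$ and a continuous function $c:[0,\epsilon_0)\to(0,\infty)$, smooth for $\epsilon>0$ and with $c(0)=c_*$, such that for every $\epsilon\in(0,\epsilon_0)$ the system \eqref{eq:nl} has a traveling wave $(u_\epsilon,v_\epsilon)(x-c(\epsilon)t)$ with $u_\epsilon,v_\epsilon\in C^1(\R)$ and
\[
\lim_{\xi\to\pm\infty}(u_\epsilon(\xi),v_\epsilon(\xi))=(0,0).
\]
Moreover, there are widths $T(\epsilon)$ such that, as $\epsilon\to0$, we have $\epsilon T(\epsilon)\to c_*\tau_*$ and, locally uniformly,
\[
(u_\epsilon,v_\epsilon)\to(u_f,0),\qquad (u_\epsilon,v_\epsilon)(\cdot-T(\epsilon))\to(u_b,v_*).
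\]
\end{thm}

\subsection{Sketch of the proof}

\paragraph{Step 1: The approximate pulse.} We place the front at $0$ and the back at $-T$, and combine them with the formal slow solution in one formula. The error tends to zero uniformly as $T\to\infty$.

\paragraph{Step 2: The linearization.} We follow an approximate null vector from right to left. Ahead of the front its $v$-component is bounded, hence zero. At the front, (H3)(a) rules out a variation of $c$. At the back, (H3)(b) forces the $v$-component to vanish again, which rules out a variation of $\tau$. Uniform invertibility follows, and a contraction gives a pulse of each large width $T$.

\paragraph{Step 3: Returning to $\epsilon$.} We apply the same linear argument to the $T$-derivative of the pulse, after subtracting the motion of the back. It gives $d\log\epsilon/d\log T\to-1$, so $T$ is a smooth function of $\epsilon$.

\section{Bounded solutions of the limiting equations}\label{limit}

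\subsection{Compactness and uniqueness}

Write $\D=\D_{c_*}$, and note that $\D$ annihilates constants. If $w_n\to w$ boundedly and locally uniformly, then $\K*w_n\to\K*w$ in the same sense, because $\K$ is a finite measure.

\begin{lem}\label{lem:compact}
Let $w_n$ be bounded in $C^1_b$, and suppose that $a_n\to a$ and $\D w_n+a_nw_n\to h$ locally uniformly, with $a,h$ continuous. Then a subsequence of $w_n$ converges locally uniformly to a solution $w\in C^1_b$ of $\D w+aw=h$.
\end{lem}
\begin{proof}
Apply the Arzel\`a--Ascoli theorem. Since $c_*\neq0$, the equation shows that the derivatives converge locally uniformly along the same subsequence.
\end{proof}

We will use twice the commutator with a function $\chi\in C^1_b$,
\begin{equation}\label{eq:comm}
[\D_c,\chi]w(\xi)=c\chi'(\xi)w(\xi)+\int\big(\chi(\xi-y)-\chi(\xi)\big)w(\xi-y)\,d\K(y).
\end{equation}

\begin{lem}\label{lem:liou}
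Let $w\in C^1_b$.
\begin{itemize}
\item[(i)] If $\D w+aw=z$ with constants $a<0$ and $z$, then $w\equiv z/a$.
\item[(ii)] If $\cL_jw+\sigma u_j'=0$ with $\sigma\in\R$ and $j\in\{f,b\}$, then $\sigma=0$ and $w\in\R u_j'$.
\end{itemize}
\end{lem}
\begin{proof}
Let $a\le-\kappa<0$ be bounded and continuous. We claim that every $w\in C^1_b$ satisfies
\begin{equation}\label{eq:energy}
\kappa\|w\|_{L^2}\le\|\D w+aw\|_{L^2}
\end{equation}
whenever the right side is finite. If $w$ has compact support, Plancherel's theorem and (H2) give $\langle\D w,w\rangle\le0$, and \eqref{eq:energy} follows. In general, apply this to $\chi_Rw$, where $\chi_R=\chi(\cdot/R)$, $\chi\in C^\infty_c(\R,[0,1])$ and $\chi(0)=1$. By \eqref{eq:comm},
\[
\|[\D,\chi_R]w\|_{L^2}\le\Big(c_*+\int|y|\,d|\K|\Big)\|\chi_R'\|_{L^2}\|w\|_\infty=O(R^{-1/2}),
\]
so Fatou's lemma proves the claim. Applying it to $w-z/a$ gives (i).

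For (ii), note that $f'(u_j)$ agrees with such a function $a$ outside a compact set. Hence $w\in C^1_b$ and $\cL_jw\in L^2$ imply $w\in L^2$, and then $w\in H^1$ by the equation. The equation for $u_j$ shows that $u_j'\in C^1_b$ and $\cL_ju_j'=0$, so $u_j'\in H^1$. The function $w$ in (ii) therefore lies in $H^1$, and (H3)(a) applies.
\end{proof}

\subsection{The transversality condition}\label{s:trans}

This subsection concerns only the status of (H3)(b) and is not used later. Differentiating the equation for the family of backs at $v=v_*$ gives $\cL_b\partial_vu_b+c_b'(v_*)u_b'=1$, with $\partial_vu_b\in C^1_b$. So (b) fails if $c_b'(v_*)=0$. Conversely, if $\cL_bw=1$ with $w\in C^1_b$, then Lemma~\ref{lem:liou}(ii), applied to $\partial_vu_b-w$, gives $c_b'(v_*)=0$. This is the equivalence stated in Remark~\ref{rmk:trans}.

\begin{proof}[Proof of Proposition~\ref{prop:pos}]
We use the sliding method \cite{BN}. Put $u_-=\varphi_q(v_*)$, $u_+=\varphi_e(v_*)$ and $N(u)=\D u+f(u)-v_*$. Suppose that $\cL_bw=1$ with $w\in C^1_b$. Lemmas~\ref{lem:compact} and \ref{lem:liou}(i), applied to translates of $w$, give $w(\pm\infty)=1/f'(u_\pm)<0$. For small $\eta>0$, the function $\tilde u=u_b+\eta w$ thus satisfies
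\[
N(\tilde u)=\eta+O(\eta^2)>0,\qquad \tilde u(-\infty)<u_-<\tilde u(+\infty)<u_+ .
\]
By the sign of $\K$, we have $\D h\ge0$ at a global minimum of $h$ and $\D h\le0$ at a global maximum. Since $f>v_*$ on $(-\infty,u_-)$ and $f\le v_*$ on $[u_+,\infty)$, it follows that $u_b\ge u_-$ and $\sup\tilde u<u_+$. Hence the infimum of $h_s=u_b(\cdot+s)-\tilde u$ is positive for large $s$. It is negative for large $-s$, so it vanishes for some $s$. It is then attained, because $h_s(\pm\infty)>0$. At the minimum, $0\le\D h_s=-N(\tilde u)<0$, a contradiction.
\end{proof}

\section{Construction of the approximate pulse}\label{ansatz}

\subsection{The Ansatz}

In the slow variable $\zeta=\xi/T$, the singular pulse is the pair $(U,V)$ with $V$ continuous, $V=0$ on $[0,\infty)$, and
\begin{equation}\label{eq:slow}
U=\begin{cases}\varphi_e(V),&\zeta\in[-1,0],\\ \varphi_q(V),&\text{otherwise},\end{cases}
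\qquad V'=-\tau_*(U-\gamma V)\quad\text{for }\zeta\ne-1,0 .
\end{equation}
The choice of $\tau_*$ gives $V(-1)=v_*$. By \eqref{eq:signs}, $0\le V\le v_*$ and $V(-\infty)=0$. Note that $f(U)=V$ and $\sup f'(U)<0$.

Choose $U_q,U_e\in C^1_0$ that agree with $U$ on $(-\infty,-1)$ and on $[-1,0]$, respectively. Let
\[
\beta=\frac{u_b-\varphi_q(v_*)}{\varphi_e(v_*)-\varphi_q(v_*)},\qquad
E_T(\xi)=\frac{\tau_*}{T}\,e^{\gamma\tau_*\xi/T}\,\mathbf 1_{\xi<0}.
\]
Thus $\beta(-\infty)=0$ and $\beta(+\infty)=1$. For $w\in C_0$, the only bounded solution of $Tz'+\tau_*(w-\gamma z)=0$ is $z=E_T*w\in C^1_0$. For $T\ge1$ we define
\begin{equation}\label{eq:ansatz}
u_T(\xi)=\big(1-\beta(\xi+T)\big)U_q(\xi/T)+\beta(\xi+T)\,u_f(\xi)\,U_e(\xi/T),\qquad v_T=E_T*u_T .
\end{equation}
As elements of $C^1_0$, these functions are bounded and continuous in $T$.

Given $T_n\to\infty$, call a sequence $\xi_n$ \emph{slow} if $|\xi_n|\to\infty$ and $|\xi_n+T_n|\to\infty$. Every sequence has a subsequence that is slow, or stays at bounded distance from $0$, or stays at bounded distance from $-T_n$. Uniform convergence on $\R$ can therefore be checked in these three cases.

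\begin{lem}\label{lem:ansatz}
As $T\to\infty$, the following hold.
\begin{itemize}
\item[(i)] $u_T\to u_f$ and $u_T(\cdot-T)\to u_b$ in $C^1_{loc}$.
\item[(ii)] Along slow sequences, $u_{T_n}(\xi_n+\cdot)-U(\xi_n/T_n)\to0$ in $C^1_{loc}$. In particular, $u_T(T\zeta)\to U(\zeta)$ and $u_T'(T\zeta)\to0$, uniformly for $\zeta$ outside any neighborhood of $\{-1,0\}$.
\item[(iii)] $\|v_T-V(\cdot/T)\|_\infty\to0$.
\end{itemize}
\end{lem}
\begin{proof}
Parts (i) and (ii) are read off from \eqref{eq:ansatz}. One uses the limits of $u_f$ and $\beta$ at $\pm\infty$, the values $U_e(0)=1$, $U_e(-1)=\varphi_e(v_*)$, $U_q(-1)=\varphi_q(v_*)$, and the fact that $u_f',\beta'\in C_0$ by the equations in (H3). Part (iii) follows from (ii) and
\[
v_T(T\zeta)-V(\zeta)=\tau_*\int_\zeta^\infty e^{\gamma\tau_*(\zeta-s)}\big(u_T(Ts)-U(s)\big)\,ds.\qedhere
\]
\end{proof}

\subsection{Formulation at fixed width}

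Fix $\phi\in C_c^\infty(\R)$ with $\langle\phi,u_f'\rangle\neq0$ and $\langle\phi,u_b'\rangle\ne0$. Our unknown is $\bX=(u,v,c,\tau)$ in $\X=C^1_0\times C^1_0\times\R^2$, with the norm
\[
\|\bX\|_T=\|u\|_\infty+\|u'\|_\infty+\|v\|_\infty+T\|v'\|_\infty+|c|+|\tau| .
\]
Let $\Y=C_0\times C_0\times\R^2$, with its usual norm, and define $\F_T:\X\to\Y$ by
\[
\F_T(\bX)=\Big(\D_cu+f(u)-v,\ \ Tv'+\tau(u-\gamma v),\ \ \langle\phi,u-u_f\rangle,\ \ \langle\phi,u(\cdot-T)-u_b\rangle\Big).
\]
A zero of $\F_T$ solves \eqref{eq:TP} with $\epsilon=c\tau/T$. The map is $C^\infty$ jointly in $(T,\bX)$, since the shift in the last entry can be moved onto $\phi$. Its derivative in the direction $\bW=(w,z,\sigma,\rho)$ is
\begin{equation}\label{eq:DF}
D\F_T(\bX)\bW=\begin{pmatrix}\D_cw+f'(u)w-z+\sigma u'\\ Tz'+\tau(w-\gamma z)+\rho(u-\gamma v)\\ \langle\phi,w\rangle\\ \langle\phi,w(\cdot-T)\rangle\end{pmatrix}.
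\end{equation}
Set $\bX_T=(u_T,v_T,c_*,\tau_*)$ and $\A_T=D\F_T(\bX_T)$. Operator norms always refer to $\|\cdot\|_T$. By \eqref{eq:DF}, there is a constant $C$, independent of $T$, such that
\begin{equation}\label{eq:lip}
\|D\F_T(\bX)-\A_T\|\le C\|\bX-\bX_T\|_T\qquad\text{if }\|\bX-\bX_T\|_T\le1 .
\end{equation}

\section{Proof of Theorem \ref{thm:existence}}\label{proof}

\subsection{The error term}

\begin{lem}\label{lem:res}
$\|\F_T(\bX_T)\|_\Y\to0$ as $T\to\infty$.
\end{lem}
\begin{proof}
The second entry is zero, and the last two tend to zero by Lemma~\ref{lem:ansatz}(i). For the first entry we use all three parts of that lemma. Near $0$ it tends to $\D u_f+f(u_f)=0$, and near $-T$ to $\D u_b+f(u_b)-v_*=0$. Along slow sequences it tends to zero because $f(U)=V$.
\end{proof}

\subsection{Study of the linearization $\A_T$}

Let $P=U-\gamma V$, which is positive on $[-1,0]$. We need the next result with $g=0$ for invertibility, and with $g\ne0$ in Section~\ref{s:end}.

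\begin{prop}\label{prop:key}
Let $g$ be continuous with compact support in $(-1,0)$. Suppose that $T_n\to\infty$, that $\bW_n=(w_n,z_n,\sigma_n,\rho_n)\in\X$ has $\|\bW_n\|_{T_n}$ bounded, and that
\[
\A_{T_n}\bW_n-\big(0,g(\cdot/T_n),0,0\big)\to0\quad\text{in }\Y .
\]
Then $\sigma_n\to0$ and $\rho_n\to\int_{-1}^0g/P\,d\zeta$. If $g=0$, then $\|\bW_n\|_{T_n}\to0$.
\end{prop}

\begin{proof}
Every subsequence satisfies the same assumptions, so we may pass to subsequences freely. Since $z_n$ and $T_nz_n'$ are uniformly bounded, we may assume that $\sigma_n\to\sigma$, $\rho_n\to\rho$, and $z_n(T_n\,\cdot)\to Z$ locally uniformly, with $Z$ bounded and Lipschitz. Put
\[
m=1/f'(U)<0,\qquad r_n=w_n-m(\cdot/T_n)\,z_n .
\]

\emph{Away from the layers.} Let $\xi_n$ be slow. Along a subsequence, $U(\xi_n/T_n)\to\bar u$, and $z_n(\xi_n+\cdot)$ tends locally uniformly to a constant $\bar z$. By the first row of \eqref{eq:DF} and Lemmas~\ref{lem:ansatz}(ii) and \ref{lem:compact}, a further subsequence of $w_n(\xi_n+\cdot)$ tends to a solution $w\in C^1_b$ of $\D w+f'(\bar u)w=\bar z$. Lemma~\ref{lem:liou}(i) gives $w=\bar z/f'(\bar u)$. Hence
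\begin{equation}\label{eq:r}
r_n(\xi_n)\to0\quad\text{along every slow sequence.}
\end{equation}
In particular, $w_n(T_n\zeta)\to m(\zeta)Z(\zeta)$ for $\zeta\neq-1,0$. We integrate the second row of \eqref{eq:DF} in $\zeta$ and use dominated convergence to find
\begin{equation}\label{eq:Z}
Z'+\tau_*(m-\gamma)Z+\rho P=g,\qquad\zeta\ne-1,0 .
\end{equation}
For $\zeta>0$ we have $P=g=0$, and $m-\gamma$ is a negative constant. Since $Z$ is bounded, $Z(0)=0$.

\emph{The front.} By Lemmas~\ref{lem:ansatz}(i) and \ref{lem:compact}, we may assume that $w_n$ converges locally uniformly to some $w\in C^1_b$ with
\[
\cL_fw+\sigma u_f'=Z(0)=0,\qquad\langle\phi,w\rangle=0 .
\]
Lemma~\ref{lem:liou}(ii) and the choice of $\phi$ give $\sigma=0$ and $w=0$.

\emph{The back.} In the same way, $w_n(\cdot-T_n)$ converges to some $w\in C^1_b$ with $\cL_bw=Z(-1)$ and $\langle\phi,w\rangle=0$. By (H3)(b) we have $Z(-1)=0$, and then $w=0$ by Lemma~\ref{lem:liou}(ii). Thus $w_n$ and $z_n$ tend to zero near both layers. With \eqref{eq:r}, this proves $\|r_n\|_\infty\to0$.

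\emph{The excited phase.} On $(-1,0)$ we have $U'=mV'$, so $P'=-\tau_*(m-\gamma)P$ by \eqref{eq:slow}. Equation \eqref{eq:Z} becomes $(Z/P)'+\rho=g/P$. Since $Z(-1)=Z(0)=0$, integration gives $\rho=\int_{-1}^0g/P\,d\zeta$.

\emph{Convergence in norm.} Let $g=0$. Then $\rho_n\to0$, and the second row of \eqref{eq:DF} yields
\[
\big\|T_nz_n'+\tau_*\big(m(\cdot/T_n)-\gamma\big)z_n\big\|_\infty\to0 .
\]
As $z_n\in C^1_0$, the maximum of $|z_n|$ is attained, and $z_n'=0$ there. Since $m-\gamma<-\gamma$, we get $\|z_n\|_\infty\to0$. Then $\|w_n\|_\infty\to0$ because $\|r_n\|_\infty\to0$. Finally, the first two rows of \eqref{eq:DF} show that $w_n'$ and $T_nz_n'$ tend to zero uniformly.
\end{proof}

For surjectivity we use Wiener's lemma in the following form \cite[Chapter 2]{GLS}: if $k\in L^1(\R)$ and $1+\widehat k(i\ell)\ne0$ for all $\ell\in\R$, then $\delta+k$ has a convolution inverse $\delta+k_1$ with $k_1\in L^1(\R)$.

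\begin{prop}\label{prop:inv}
There is a constant $M$ such that, for all large $T$, the operator $\A_T$ is invertible and $\|\A_T^{-1}\|\le M$.
\end{prop}
\begin{proof}
We have $\|\bW\|_T\le M\|\A_T\bW\|_\Y$ for some $M$ and all large $T$. Otherwise a sequence of unit vectors would contradict Proposition~\ref{prop:key} with $g=0$. It remains to show that $\A_T$ is Fredholm of index zero for each fixed $T$. Multiplication by $f'(u_T)-f'(0)\in C_0$ is compact from $C^1_0$ to $C_0$, so $\A_T$ is a compact perturbation of
\[
\bW\mapsto\big(\D w+f'(0)w-z,\ Tz'+\tau_*(w-\gamma z),\ \sigma,\ \rho\big).
\]
We check that this map is invertible. Solving the second equation for $z$ leaves the operator
\[
Sw=\D w+f'(0)w-E_T*w=(c_*\partial_\xi-1)(w+k*w).
\]
Here $c_*\partial_\xi-1:C^1_0\to C_0$ is inverted by convolution with $G=-c_*^{-1}e^{\xi/c_*}\mathbf 1_{\xi<0}$, and $k=G*(\K+f'(0)\delta-E_T)\in L^1$. The symbol of $S$ is
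\[
ic_*\ell-1+\widehat\K(i\ell)+f'(0)-\frac{\tau_*}{\gamma\tau_*-iT\ell},
\]
which has negative real part. So $1+\widehat k(i\ell)\neq0$, and $S:C^1_0\to C_0$ is invertible by Wiener's lemma.
\end{proof}

\subsection{Pulses of prescribed width}

\begin{prop}\label{prop:branch}
For large $T$ there is a zero $\bX(T)$ of $\F_T$, smooth in $T$, with $\|D\F_T(\bX(T))^{-1}\|\le2M$ and $\|\bX(T)-\bX_T\|_T\to0$ as $T\to\infty$.
\end{prop}
\begin{proof}
Let $r=\min\{1,1/(2MC)\}$. By \eqref{eq:lip}, the map $\bX\mapsto\bX-\A_T^{-1}\F_T(\bX)$ has Lipschitz constant at most $1/2$ on the ball $\|\bX-\bX_T\|_T\le r$. By Lemma~\ref{lem:res}, it maps this ball into itself for large $T$. So $\F_T$ has exactly one zero $\bX(T)$ in the ball, and
\[
\|\bX(T)-\bX_T\|_T\le2M\|\F_T(\bX_T)\|_\Y\to0 .
\]
A Neumann series gives the bound on the inverse. The implicit function theorem continues each $\bX(T)$ to a smooth local curve of zeros. Since $\bX_T$ and the norm vary continuously with $T$, this curve stays in the balls, and by uniqueness it agrees with $\bX(\cdot)$.
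\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:existence}}\label{s:end}

Write $\bX(T)=(u,v,c,\tau)$. This is a pulse for the parameter $\epsilon(T)=c\tau/T$, which is smooth in $T$, positive for large $T$, and tends to zero. We show that $\epsilon'(T)<0$ for large $T$.

Let a dot denote $T\,d/dT$. Differentiating $\F_T(\bX(T))=0$ and using $Tv'=-\tau(u-\gamma v)$ gives
\begin{equation}\label{eq:dot}
D\F_T(\bX(T))(\dot u,\dot v,\dot c,\dot\tau-\tau)=\big(0,\ 0,\ 0,\ T\langle\phi,u'(\cdot-T)\rangle\big).
\end{equation}
The large last entry comes from the motion of the back, which we now subtract. Fix a smooth function $\theta$ with $\theta=1$ on $(-\infty,-\frac23]$ and $\theta=0$ on $[-\frac13,\infty)$, and let $\chi=T\theta(\cdot/T)$. By \eqref{eq:TP}, the derivatives $u',v'$ lie in $C^1_0$ and solve the linearization of \eqref{eq:TP}. For large $T$, therefore,
\begin{equation}\label{eq:shift}
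D\F_T(\bX(T))(\chi u',\chi v',0,0)=\big([\D_c,\chi]u',\ T\chi'v',\ 0,\ T\langle\phi,u'(\cdot-T)\rangle\big).
\end{equation}
Subtracting \eqref{eq:shift} from \eqref{eq:dot}, we see that $\bW_T=(\dot u-\chi u',\,\dot v-\chi v',\,\dot c,\,\dot\tau-\tau)$ satisfies
\begin{equation}\label{eq:W}
D\F_T(\bX(T))\bW_T=\big(-[\D_c,\chi]u',\ \tau\theta'(\cdot/T)(u-\gamma v),\ 0,\ 0\big).
\end{equation}

By Lemma~\ref{lem:ansatz} and Proposition~\ref{prop:branch}, the second entry is $g(\cdot/T)+o(1)$ uniformly, with $g=\tau_*\theta'P$. For the same reason, the supremum $\omega_T$ of $|u'|$ over $J=[-5T/6,-T/6]$ tends to zero. If $|y|\le T/6$ and $\chi(\xi-y)\neq\chi(\xi)$, then $\xi-y\in J$. Hence \eqref{eq:comm} and (H2) give
\[
\|[\D_c,\chi]u'\|_\infty\le\|\theta'\|_\infty\bigg(\Big(c+\int|y|\,d|\K|\Big)\omega_T+\|u'\|_\infty\int_{|y|>T/6}|y|\,d|\K|\bigg)\to0 .
\]
The right side of \eqref{eq:W} is thus bounded, and so is $\|\bW_T\|_T$ by Proposition~\ref{prop:branch}. By \eqref{eq:lip}, replacing $D\F_T(\bX(T))$ with $\A_T$ in \eqref{eq:W} causes an error $o(1)$. Proposition~\ref{prop:key} now applies along any sequence $T_n\to\infty$. It gives $\dot c\to0$ and $\dot\tau-\tau\to\tau_*\int_{-1}^0\theta'\,d\zeta=-\tau_*$. Consequently,
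\[
\frac{T\epsilon'(T)}{\epsilon(T)}=\frac{\dot c}{c}+\frac{\dot\tau-\tau}{\tau}\longrightarrow-1 .
\]

So $T\mapsto\epsilon(T)$ is a smooth diffeomorphism from some interval $(T_0,\infty)$ onto some interval $(0,\epsilon_0)$. Let $T(\epsilon)$ be its inverse, and let $(u_\epsilon,v_\epsilon,c(\epsilon))$ be the first three entries of $\bX(T(\epsilon))$. These solve \eqref{eq:TP}, depend smoothly on $\epsilon>0$, and have $u_\epsilon,v_\epsilon\in C^1_0$. As $\epsilon\to0$, Proposition~\ref{prop:branch} gives $c(\epsilon)\to c_*$ and $\epsilon T(\epsilon)=c\tau\to c_*\tau_*$. Together with Lemma~\ref{lem:ansatz}, it also gives the convergence to the front and the back. \qed

\end{document}
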